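# The graph density of random 0/1-polytopes: a proof by the last point drawn

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaibel and Remshagen proved that the expected graph density of a random 0/1-polytope with $n$ vertices in $\mathbb R^d$ drops from 1 to 0 at $n=(\sqrt2)^d$. We give a short, self-contained proof. The hard direction comes from estimating in two ways the probability that the last point drawn brings the convex hull closer to the midpoint of a given pair. The only tools are Carathéodory's theorem and Chebyshev's inequality. The same estimate also gives the limiting density inside the critical window.

## 1. Introduction

Let $d\ge2$ and $2\le n\le 2^d$. Let $X$ be a uniformly random $n$-element subset of $\{0,1\}^d$. Let $\Delta_{d,n}$ be the number of edges of the polytope $\operatorname{conv}X$, divided by $\binom n2$.

**Theorem 1** (Kaibel and Remshagen [7]). *Let $\varepsilon>0$ be fixed and let $n=n(d)$.*

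*(i) If $n\le(\sqrt2-\varepsilon)^d$ for all large $d$, then $\mathbb E\,\Delta_{d,n}\to1$.*

*(ii) If $n\ge(\sqrt2+\varepsilon)^d$ for all large $d$, then $\mathbb E\,\Delta_{d,n}\to0$.*

### Previous proofs

Part (i) is a first-moment argument, which we take from [7]. The difficulty lies in part (ii), for which I know of two proofs.

* **Kaibel and Remshagen [7]** condition on the number of sample points in the smallest cube face containing a given pair. They exclude antipodal points, project, and randomize signs. Farkas' lemma then turns the problem into counting the chambers of a hyperplane arrangement, for which they quote Harding's bound. They finish with the de Moivre–Laplace theorem, a hypergeometric tail estimate and two monotonicity statements.
* **Babecki, Elling and Ferber [1]** gave a shorter proof, in the model where each cube vertex is kept independently. For a large constant $r=r(\varepsilon)$, they count the $2r$-tuples of sample points whose average is the midpoint of a typical pair. They estimate the expectation and the derivatives of this counting polynomial, and then apply the Kim–Vu polynomial concentration inequality.

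Kaibel [6] extended the theorem to faces of any fixed dimension, using the machinery of Dyer, Füredi and McDiarmid [3].

### What is new

We replace the whole argument for part (ii) by one double count. It needs no count of chambers, halfspaces or tuples, and no concentration estimate for the sample. It works directly in the original model and for every $n$, so it needs no monotonicity or transfer between models either. Section 2 is the complete proof. Section 3 deduces the shape of the critical window, which I have not found stated elsewhere.

The technique is *backwards analysis* from computational geometry; see Seidel [8], Clarkson [2], and the sampling lemma of Gärtner and Welzl [4]. Hayakawa, Lyons and Oberhauser [5, §3] used the nearest point of a random convex hull, together with the symmetry of the sample, to bound containment probabilities in terms of halfspace depth. The contribution here is the observation that a single step of this kind proves Theorem 1. No result of these papers is used.

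Besides Chebyshev's inequality and the definition of a face, we need only **Carathéodory's theorem**: every point of $\operatorname{conv}Y\subseteq\mathbb R^d$ is a convex combination of at most $d+1$ points of $Y$. (If more than $d+1$ weights are positive, shift them along an affine dependence until one vanishes, and repeat.)

## 2. The proof

**Lemma 2.** *Fix $v,w\in\{0,1\}^d$ at Hamming distance $k\ge1$. Let $Y$ be a uniformly random subset of $S=\{0,1\}^d\setminus\{v,w\}$ of size $m=n-2$. Let $p$ be the probability that $[v,w]$ is an edge of $P=\operatorname{conv}(Y\cup\{v,w\})$, and put*

$$\mu=(n-2)\,\frac{2^k-2}{2^d-2}.$$

*Then*

$$1-\mu\ \le\ p\ \le\ \frac{2(d+1)}{\mu},$$

*where the right side is read as $\infty$ if $\mu=0$.*

**Proof.** Let $F$ be the set of points of $S$ that agree with $v$ and $w$ in every coordinate where $v$ and $w$ agree. Then $|F|=2^k-2$, so $\mu=m|F|/|S|=\mathbb E\,|Y\cap F|$.

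*Lower bound.* The set $F\cup\{v,w\}$ is the vertex set of a face of the cube. If $Y\cap F=\varnothing$, the inequality defining this face is valid for $P$ and tight exactly on $[v,w]$, so $[v,w]$ is an edge. Hence $1-p\le\Pr(Y\cap F\ne\varnothing)\le\mu$.

*Upper bound.* We may assume $m\ge2$, since otherwise $\mu\le1$. Move the origin to the midpoint of $v$ and $w$, so that $F=-F$. Draw the points $y_1,\dots,y_m$ of $Y$ one at a time without replacement, and set

$$K'=\operatorname{conv}\{y_1,\dots,y_{m-1}\},\qquad K=\operatorname{conv}\{y_1,\dots,y_m\}.$$

If $[v,w]$ is an edge, then some linear function vanishes on it and is positive on $Y$, so $0\notin K'$. Thus $p\le\Pr(0\notin K')$.

Let $A$ be the event that **$K$ is strictly closer to the origin than $K'$**. We estimate $\Pr(A)$ in two ways.

*Backwards.* Condition on the set $Y$. By Carathéodory's theorem, we can fix at most $d+1$ points of $Y$ whose convex hull contains the point of $K$ nearest to $0$. The event $A$ can occur only if $y_m$ is one of them. Since $y_m$ is uniform in $Y$,

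$$\Pr(A)\le\frac{d+1}{m}. \tag{1}$$

*Forwards.* Condition on $y_1,\dots,y_{m-1}$, and suppose that $0\notin K'$. Let $q\neq0$ be the point of $K'$ nearest to $0$. Since $F=-F$, at least half of the points $x\in F$ satisfy $\langle q,x\rangle\le0$. For each such $x$ we have $\langle q,x-q\rangle<0$, so the segment from $q$ to $x$ contains points closer to $0$ than $q$. Therefore $x\notin K'$, so $x$ has not yet been drawn, and $A$ occurs if $y_m=x$. Each undrawn point is chosen next with probability at least $1/|S|$. Hence

$$\Pr(A)\ \ge\ \Pr(0\notin K')\,\frac{|F|}{2|S|}\ \ge\ \frac{p\,\mu}{2m}. \tag{2}$$

Comparing (1) and (2) gives $p\mu\le2(d+1)$. ∎

**Proof of Theorem 1.** The expected density is the probability that a uniformly random pair of points of $X$ spans an edge. We may choose this pair $v,w$ first, uniformly among pairs of distinct cube vertices, and then choose the other $n-2$ points. Thus $\mathbb E\,\Delta_{d,n}$ is the average over $v,w$ of the probability $p$ in Lemma 2.

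The distance $k$ has the distribution $\operatorname{Bin}(d,\frac12)$ conditioned on being nonzero. By Chebyshev's inequality, $|k-d/2|\le d^{2/3}$ with probability $1-o(1)$. Uniformly for these $k$,

$$\mu=(n-2)\,2^{-d/2+o(d)}.$$

In case (i), $\mu$ is exponentially small, so $p\ge1-\mu\to1$. In case (ii), $\mu$ is exponentially large, so $p\le2(d+1)/\mu\to0$. ∎

Since $0\le\Delta_{d,n}\le1$, Markov's inequality shows that both limits also hold for $\Delta_{d,n}$ in probability.

## 3. A by-product: the critical window

This section is not needed for Theorem 1. It shows that the width of the threshold comes from the fluctuations of the Hamming distance. Let $\Phi$ be the standard normal distribution function.

**Corollary 3.** *Uniformly for $2\le n\le2^d$,*

$$\mathbb E\,\Delta_{d,n}=\Pr\big(\operatorname{Bin}(d,\tfrac12)\le d-\log_2n\big)+O\!\left(\frac{\log d}{\sqrt d}\right).$$

*In particular, if $(\log_2n-d/2)/\sqrt d\to t\in[-\infty,\infty]$, then $\mathbb E\,\Delta_{d,n}\to\Phi(-2t)$.*

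**Proof.** Put $\lambda=n2^{k-d}$ and apply Lemma 2.

* If $\lambda\le d^{-2}$, then $1-p\le\mu\le\lambda\le d^{-2}$.
* If $\lambda\ge d^2$, then both $n$ and $2^k$ are at least $\lambda\ge4$. Hence $\mu\ge\lambda/4$ and $p\le8(d+1)/d^2$.

Only $O(\log d)$ values of $k$ fall in neither case. Each has probability at most $\binom d{\lfloor d/2\rfloor}/(2^d-1)=O(d^{-1/2})$. Averaging over $v,w$ gives

$$\mathbb E\,\Delta_{d,n}=\Pr(\lambda\le1)+O\!\left(\frac{\log d}{\sqrt d}\right).$$

The event $\lambda\le1$ is the event $k\le d-\log_2n$. Dropping the conditioning on $k\neq0$ changes its probability by at most $2^{-d}$, which proves the first statement. The second follows from the central limit theorem, since $\operatorname{Bin}(d,\frac12)$ has mean $d/2$ and standard deviation $\sqrt d/2$. ∎
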